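\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\supp}{supp}

\title{Rare Sex and the Permanence of Diversity in Competing Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does competition between two sexual species protect their diversity? Piliouras and Schulman found periodic behavior when each species has two phenotypes and its genes are kept independent. Those cycles are neutral: nothing pulls a phenotype back from the edge of extinction. We analyze the exact equations of selection and recombination and show that, with three or more phenotypes, sex supplies a restoring force.

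For almost every zero-sum game with a fully mixed equilibrium on $k\ge3$ phenotypes, and for \emph{every} way of encoding the phenotypes in binary genes, every sufficiently small positive rate of sex makes the system \emph{permanent}. That is, however rare the phenotypes are at the start, all of them rise above a fixed frequency and stay there. Permanence fails without sex, with two phenotypes, and with independent genes.

The result also holds for discrete generations at any strength of selection, and it survives arbitrary small perturbations. Populations of size $N$ keep all their phenotypes for a time exponential in $N$, while asexual populations lose all but one in polynomial time. For a large random game between genotypes, with no assumption on its equilibrium, every gene of both species stays polymorphic. The proofs show that recombination imposes an inequality on a fictitious play limit of the dynamics, and that no orbit of this limit can satisfy it.
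\end{abstract}

\section{Introduction}

Under weak selection, the genes of a sexual species behave like a team of learners running multiplicative weights updates \cite{Chastain,Livnat}. In a fixed environment this process typically ends in a monoculture \cite{MPP}. An old explanation for the diversity of real populations, due to Ehrlich and Raven \cite{ER}, is that their environment includes enemies that evolve too.

Piliouras and Schulman \cite{PS} gave this thesis a mathematical form. They considered two species in zero-sum competition, each with two phenotypes determined by a Boolean function of its genome, and each constrained to a product distribution over its genes. Under a nondegeneracy assumption, almost every orbit is periodic and so avoids the monocultures. Related recurrence theorems hold for other zero-sum learning systems \cite{PSh,MPaP,Mai,VFP}.

All of these results rest on a conservation law, which limits what they can explain. A conservative system keeps the diversity it was given, but it cannot regain diversity that it has lost. Discrete generations push zero-sum multiplicative weights to the boundary \cite{BP18}, and drift ends host--parasite cycles in finite populations \cite{SST,MKO}. What the thesis needs is \emph{permanence} \cite{HS}: a positive lower bound on frequencies that is reached from every initial condition. We prove that competition and recombination together produce such a bound, for arbitrary genetic architectures and without mutation.

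\medskip
\noindent{\bf Class of Games:} Species $A$ and $B$ are haploid, with genotypes in $\{0,1\}^n$ and $\{0,1\}^m$. Arbitrary maps $f$ and $g$ assign phenotypes to genotypes. When $s$ meets $\sigma$, the first gains $U_{f(s)g(\sigma)}$ and the second loses as much. With two phenotypes these are the games of \cite{PS}. With injective $f$ and $g$ they are all two-team zero-sum games with binary actions.

\medskip
\noindent{\bf Dynamics:} We follow the full distribution of genotypes, so genes may be correlated. Selection acts through the replicator equation, and individuals are replaced by the offspring of random matings at rate $r$. The case $r=0$ is asexual, and the model of \cite{PS} is the formal limit $r\to\infty$. We study small positive $r$, which describes occasional sex or tightly linked genes.

\medskip
\noindent{\bf Theorem 1:} Let $k\ge3$. For almost every $k\times k$ zero-sum game with a fully mixed equilibrium, and all maps $f,g$ onto its strategies, there are $r_0,\delta>0$ with the following property. If $0<r\le r_0$ and all phenotypes are present initially, then from some time on every phenotype has frequency at least $\delta$. (Formal statement in Section~\ref{sec:analysis}, Theorem~\ref{thm:main}.)

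\medskip
The exceptional games lie in finitely many algebraic hypersurfaces, which do not depend on $n,m,f,g$. The bound $\delta$ depends neither on the initial state nor on $r$. Time averages are within $O(r)$ of the minimax strategies (Proposition~\ref{prop:avg}). The conclusion is false for $k=2$, for $r=0$, and in the product model (Proposition~\ref{prop:sharp}), so the effect cannot be seen in the setting of \cite{PS}.

\medskip
\noindent{\bf Theorem 2:} The same systems are permanent with discrete generations, at any strength of selection, for every small enough positive rate of sex. Diversity survives arbitrary small perturbations in each generation. With $N$ individuals per species, all phenotypes persist for $e^{\Omega(N)}$ generations with probability $1-e^{-\Omega(N)}$. Without sex, each species is reduced to one phenotype in expected time $O(N^2\log N)$. (Formal statements in Section~\ref{sec:discrete}, Theorems~\ref{thm:discrete} and~\ref{thm:finite}.)

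\medskip
Our last result makes no assumption about the equilibrium and needs only one sexual species.

\medskip
\noindent{\bf Theorem 3:} Give every pair of genotypes an independent Gaussian payoff, and let $n\le m\le2^{n/10}$. With probability tending to $1$ as $n\to\infty$, rare sex in species $A$ keeps both alleles of every gene of both species at frequencies bounded away from zero. (Formal statement in Section~\ref{sec:further}, Theorem~\ref{thm:random}.)

\medskip
The idea that recombination can tame host--parasite cycles comes from simulations. The closest work is that of Seger \cite{Seger}, who observed in small models with more than two genotypes that intermediate recombination rates can stabilize otherwise unstable cycles. Hamilton, Axelrod and Tanese \cite{HAT} argued that sex preserves alleles that are temporarily bad. Damping by sex was also reported in \cite{FMD,KSB}. To our knowledge, no permanence theorem was known for a general class of such systems. Mutation is known to stabilize learning in zero-sum games \cite{ASI}, but it does so by supplying every type directly. Recombination never creates an allele, and every monoculture remains absorbing.

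Our proof starts from the classical conserved quantity of zero-sum replicator dynamics \cite{HS}. It uses the link between replicator and best response dynamics of Hofbauer, Sorin and Viossat \cite{HSV}, and the piecewise linear Hamiltonian form of fictitious play studied by van Strien \cite{vS}. The new steps are the constraint that recombination places on this flow and the proof that the constraint cannot be met.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:prelim} defines the games and the dynamics. Section~\ref{sec:analysis} outlines and then proves Theorem 1. Section~\ref{sec:discrete} treats discrete generations and finite populations. Section~\ref{sec:further} covers time averages, random games and the need for our hypotheses. Section~\ref{sec:discussion} lists open questions. Three proofs are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

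\paragraph{Notation:} We write $[k]=\{1,\dots,k\}$, $e_a$ for a unit vector, and $\|U\|$ for the largest absolute value of an entry of $U$. Flipping gene $i$ in genotype $s$ gives $s^i$. We call $s$ a \emph{recombinant} of $s'$ and $s''$ if $s_i\in\{s'_i,s''_i\}$ for all $i$. A nonempty set of genotypes that is closed under taking recombinants is a subcube.

\paragraph{Generic Zero-Sum Games:} Fix surjections $f:\{0,1\}^n\to[k]$ and $g:\{0,1\}^m\to[k']$ and a matrix $U\in\Real^{k\times k'}$. Species $A$ is the maximizer. Call a vector \emph{short} if its entries lie in $\{-2,-1,0,1,2\}$.

\begin{definition}\label{def:generic}
The matrix $U$ is \emph{generic} if it satisfies two conditions.
\begin{itemize}
\item[(G1)] For any linearly independent short vectors $w_1,\dots,w_d$, all $d\times d$ minors of the matrix with rows $w_i^TU$ are nonzero. The same holds for $U^T$.
\item[(G2)] If $k=k'=4$, then for every ordering of the rows and of the columns of $U$ the matrix
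\[
\begin{pmatrix}\mu_1&\mu_2&0&0\\0&0&\mu_2&\mu_3\\0&\mu'_2&\mu'_3&0\\ \omega_1&\omega_2&\omega_2&\omega_3\end{pmatrix}
\]
is nonsingular. Here $\mu=U^T\epsilon$ and $\mu'=U\epsilon$ with $\epsilon=(1,-1,1,-1)^T$, and $\omega_b=U_{1b}-U_{2b}$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:generic}
The nongeneric matrices lie in finitely many algebraic hypersurfaces. For generic $U$ the following statements hold, as do their transposes.
\begin{enumerate}
\item[(a)] If $\nu\ne0$ and $w^TU\nu=0$ for $d$ linearly independent short vectors $w$, then $|\supp\nu|>d$.
\item[(b)] Let $\alpha,\beta$ be probability vectors supported in $I,J$. Suppose $U\beta$ is constant on $I$ and $U^T\alpha$ is constant on $J$. Then $\supp\alpha=I$, $\supp\beta=J$ and $|I|=|J|$. Moreover, if $a\ne a'$ and $(U\beta)_a=(U\beta)_{a'}$, then $a,a'\in I$.
\item[(c)] Every submatrix of $U$ or of $-U$ has a unique equilibrium.
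\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app:generic}. From now on $U$ is generic unless we say otherwise. Let $(p,q)$ be its equilibrium and $v$ its value. The phenotypes in $E_A=\supp p$ and $E_B=\supp q$ are called \emph{essential}, and so are the genotypes that have them. By (b), $|E_A|=|E_B|$. The equilibrium is \emph{fully mixed} if all phenotypes are essential.

\paragraph{Selection and Recombination:} A state is a pair $(x,y)$ of distributions on $\{0,1\}^n$ and $\{0,1\}^m$. Its phenotype frequencies are $P_a=\sum_{f(s)=a}x_s$ and $Q_b=\sum_{g(\sigma)=b}y_\sigma$.

In a mating, two parents are drawn independently from $x$. The child takes the genes in a random set $S$ from the first and the rest from the second. The law of $S$ is fixed, may differ between the species, and gives every set probability at least some $\rho>0$. Free recombination, where $S$ is uniform, is one example. Let $R(x)$ be the law of the child. Then
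\begin{equation}\label{eq:rec}
R(x)_s\ge\rho\,x_{s'}x_{s''}\qquad\text{whenever $s$ is a recombinant of $s'$ and $s''$.}
\end{equation}
The dynamics are the standard selection--recombination equations
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot x_s&=x_s\big((UQ)_{f(s)}-P^TUQ\big)+r\big(R(x)_s-x_s\big),\\
\dot y_\sigma&=y_\sigma\big(P^TUQ-(U^TP)_{g(\sigma)}\big)+r\big(R(y)_\sigma-y_\sigma\big).
\end{aligned}
\end{equation}
Solutions exist for all $t\ge0$, and positive coordinates stay positive. Both species are sexual, except that Theorem~\ref{thm:random} also allows $B$ to be \emph{asexual}, meaning $R(y)=y$.

\paragraph{Energy and Permanence:} The \emph{energy} of a state is
\[
H=-\sum_{a\in E_A}p_a\log P_a-\sum_{b\in E_B}q_b\log Q_b\in[0,\infty].
\]
It is finite exactly when all essential phenotypes are present. The system is \emph{permanent} if there is $h_1<\infty$ such that every orbit with $H(0)<\infty$ eventually stays in $\{H\le h_1\}$. On that set $P_a\ge e^{-h_1/p_a}$ and $Q_b\ge e^{-h_1/q_b}$. So permanence means that the essential phenotypes have an eventual positive lower bound that does not depend on the orbit.

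\section{Analysis}\label{sec:analysis}

\subsection{Overview of the Proof}

Let $\tilde P,\tilde Q$ be the phenotype frequencies of $R(x),R(y)$. Summing \eqref{eq:ode} over a phenotype gives
\begin{equation}\label{eq:logP}
\frac{d}{dt}\log P_a=(UQ)_a-P^TUQ+r\Big(\frac{\tilde P_a}{P_a}-1\Big),
\end{equation}
and there is a similar equation for $Q_b$. Therefore
\begin{equation}\label{eq:Hdot}
\dot H=2r-rD-G,\qquad D=\sum_{a\in E_A}p_a\frac{\tilde P_a}{P_a}+\sum_{b\in E_B}q_b\frac{\tilde Q_b}{Q_b},\qquad G=p^TUQ-P^TUq.
\end{equation}
We can write $G=\sum_aP_a(v-(Uq)_a)+\sum_bQ_b((U^Tp)_b-v)$. By Lemma~\ref{lem:generic}(b), $G$ is at least a positive constant times the total frequency of the inessential phenotypes.

Sex thus has two effects. It breaks up rare genotypes, which adds energy at rate at most $2r$. It also assembles rare genotypes from common ones, which removes energy at the unbounded rate $rD$. We show that at high energy the second effect wins on every orbit.

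Suppose an orbit of very high energy $h$ loses little of it. Divide both time and log-frequencies by $h$. In the limit we obtain an orbit of fictitious play. Since recombination removes no energy in this limit, no genotype can be much rarer than the product of the frequencies of two possible parents. We call a fictitious play orbit with this property a \emph{skeleton}.

Section~\ref{sec:skel} shows that skeletons are piecewise linear. Section~\ref{sec:none} shows that none exists when the equilibrium is fully mixed and $k\ge3$. The reason is that when one allele overtakes another, it must do so in all genetic backgrounds at the same instant. To arrange this, the opponent must change phenotype at least $k/4$ times between consecutive takeovers. The same is demanded of both species, which is impossible for $k\ge5$, and a closer look rules out $k=3,4$. Section~\ref{sec:reduction} justifies the passage to the limit.

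\subsection{Skeletons: Fictitious Play under a Constraint}\label{sec:skel}

In the next definition, $L_a$, $M_b$ and $\ell_s$ stand for the rescaled values of $-\log P_a$, $-\log Q_b$ and $-\log x_s$.

\begin{definition}\label{def:skel}
A \emph{skeleton} consists of Lipschitz functions $L_a,M_b:[0,\infty)\to[0,\infty)$ for $a\in E_A$ and $b\in E_B$, measurable probability vectors $\alpha(\tau),\beta(\tau)$ supported in $E_A,E_B$, and a bounded measurable function $\lambda(\tau)$, with the following properties.
\begin{itemize}
\item[(S1)] Almost everywhere, $\dot L_a=\lambda-(U\beta)_a$, $\dot M_b=(U^T\alpha)_b-\lambda$, and $\alpha_aL_a=\beta_bM_b=0$.
\item[(S2)] $p\cdot L+q\cdot M>0$.
\item[(S3)] There are constants $c_s\in[0,\infty]$, one for each essential genotype of $A$, whose minimum over each essential phenotype is $0$. The functions $\ell_s=L_{f(s)}+c_s$ satisfy
\[
\ell_s(\tau)\le\ell_{s'}(\tau)+\ell_{s''}(\tau)\qquad\text{for all }\tau
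\]
whenever $s,s',s''$ are essential and $s$ is a recombinant of $s'$ and $s''$. The analogous condition holds for $B$ if it is sexual.
\end{itemize}
\end{definition}

Let $I(\tau)=\{a:L_a(\tau)=0\}$ and $J(\tau)=\{b:M_b(\tau)=0\}$. These sets are nonempty at all times, by (S1) and continuity.

\begin{lem}\label{lem:pieces}
For any skeleton, a locally finite set of times cuts $[0,\infty)$ into open intervals, called \emph{pieces}, with the following properties.
\begin{enumerate}
\item[(a)] On each piece, $\alpha,\beta,\lambda$ are almost everywhere constant, $I,J$ are constant, and the hypotheses of Lemma~\ref{lem:generic}(b) hold.
\item[(b)] No piece has $I=E_A$.
\item[(c)] Every $a\in E_A$ belongs to $I$ at arbitrarily late times within pieces. The same holds for $E_B$ and $J$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $\tau_0$, and let $I_0=I(\tau_0)$ and $J_0=J(\tau_0)$. Near $\tau_0$ the vectors $\alpha,\beta$ are supported in $I_0,J_0$. For $\tau$ slightly larger than $\tau_0$, let bars denote averages over $[\tau_0,\tau]$. Since $L(\tau),M(\tau)\ge0$, integrating (S1) gives
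\[
(U\bar\beta)_a\le\bar\lambda\le(U^T\bar\alpha)_b\qquad(a\in I_0,\ b\in J_0).
\]
So $(\bar\alpha,\bar\beta)$ is the unique equilibrium of the submatrix on $I_0\times J_0$, and $\bar\lambda$ is its value. The averages do not depend on $\tau$. Hence $\alpha,\beta,\lambda$ are almost everywhere constant just to the right of $\tau_0$. To the left the inequalities reverse, and we use $-U$ instead. Compactness of bounded intervals gives the subdivision.

On a piece, each $L_a$ and $M_b$ is affine and nonnegative, so it vanishes everywhere or nowhere. Where it vanishes, (S1) gives $(U\beta)_a=\lambda$ or $(U^T\alpha)_b=\lambda$, respectively.

(b) If $I=E_A$, then $|I|=|J|$ forces $J=E_B$, contrary to (S2).

(c) The derivative of $p\cdot L+q\cdot M$ is $\alpha^TUq-p^TU\beta=v-v=0$, so $L$ and $M$ are bounded. Let $\bar\alpha$ be a limit point of the averages of $\alpha$ over $[0,\tau]$ as $\tau\to\infty$. Since the differences $M_b-M_{b'}$ are bounded, $U^T\bar\alpha$ is constant on $E_B$. Lemma~\ref{lem:generic}(a) gives $|\supp\bar\alpha|\ge|E_B|=|E_A|$. So no $\alpha_a$ with $a\in E_A$ is eventually zero. The argument for $B$ is symmetric.
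\end{proof}

\subsection{Three Phenotypes Leave No Room for a Skeleton}\label{sec:none}

\begin{thm}\label{thm:noskel}
Let $U$ be a generic $k\times k$ matrix with a fully mixed equilibrium, where $k\ge3$. If both species are sexual, then no skeleton exists, whatever the maps $f$ and $g$.
\end{thm}

\begin{proof}
Suppose there is a skeleton. All genotypes are essential. We state each step for $A$, and it holds for $B$ by symmetry. Call $s$ a \emph{leader} if $c_s=0$. Every phenotype has a leader.

\medskip\noindent{\bf Step 1: Removing irrelevant genes.}
By (S3), the genotypes with $c_s<\infty$ form a subcube. It contains all the leaders, and we restrict $f$ and $c$ to it. If $f$ now does not depend on some gene, we delete that gene and replace $c$ by its minimum over the two alleles. This preserves (S3): lift the two parents to minimizers, and the child lifts to one of their recombinants. After repeating this, all $c_s$ are finite, and for every gene $i$ the set
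\[
V_i=\{f(s):f(s)\ne f(s^i)\}
\]
has at least two elements.

\medskip\noindent{\bf Step 2: Free genes.}
The set $\Omega(\tau)=\{s:\ell_s(\tau)=0\}$ consists of the leaders of the phenotypes in $I(\tau)$. By (S3) it is a subcube. Call gene $i$ \emph{free} at time $\tau$ if both of its alleles occur in $\Omega(\tau)$. In that case each $s^i$ is a recombinant of $s$ and a member of $\Omega(\tau)$, so $\ell_{s^i}\le\ell_s$. Exchanging $s$ and $s^i$ gives
\begin{equation}\label{eq:free}
\ell_s(\tau)=\ell_{s^i}(\tau)\quad\text{for all $s$, whenever $i$ is free at $\tau$.}
\end{equation}
This has two consequences.
\begin{itemize}
\item[(F1)] Suppose $i$ is free at some time, $z$ is a leader, and $f(z^i)=f(z)$. Then $z^i$ is a leader, since \eqref{eq:free} gives $c_{z^i}=c_z$. In particular $i$ is free whenever $f(z)\in I(\tau)$.
\item[(F2)] If $i$ is free on a piece, then $V_i\subseteq I$ on that piece. Indeed, differentiating \eqref{eq:free} gives $(U\beta)_{f(s)}=(U\beta)_{f(s^i)}$, and Lemma~\ref{lem:generic}(b) applies.
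\end{itemize}

\medskip\noindent{\bf Step 3: Every piece has $|I|=|J|=1$.}
Take a piece on which $|I|$ is largest, and suppose $|I|\ge2$. Let $F$ be its set of free genes. The subcube $\Omega$ is connected and carries more than one phenotype. So each $a\in I$ meets a different phenotype along some edge of $\Omega$, and $I\subseteq\bigcup_{i\in F}V_i$.

By Lemma~\ref{lem:pieces}, there are a phenotype $a'\notin I$ and a second piece whose set $I'$ contains $a'$. Let $i\in F$. By (F2) we have $a'\notin V_i$, so flipping gene $i$ in a leader of $a'$ does not change its phenotype. By (F1), gene $i$ is free on the second piece, and then $V_i\subseteq I'$ by (F2). Hence $I'\supseteq I\cup\{a'\}$, which contradicts maximality.

It follows that each phenotype $a$ has $I=\{a\}$ on some piece. If $a$ had two leaders, some gene $i$ would be free on that piece, and (F2) would give $|V_i|\le1$. So $a$ has a unique leader $z_a$. Now (F1) yields
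\begin{equation}\label{eq:flip}
f(z_a^i)\ne a\quad\text{for every phenotype $a$ and every gene $i$ that is ever free.}
\end{equation}

\medskip\noindent{\bf Step 4: The opponent must switch during every reign.}
A \emph{switch} of $A$ is a time with $|I(\tau)|\ge2$. The switches are locally finite by Step 3, and unbounded by Lemma~\ref{lem:pieces}(c). On the open interval between consecutive switches $\tau_1<\tau_2$, the set $I$ is a constant singleton $\{a\}$. We call this interval a \emph{reign} of $a$. Every phenotype has a reign.

Choose any gene $i$ free at $\tau_1$ and any gene $j$ free at $\tau_2$. For each genotype $s$ define the short vector
\[
w_s=\begin{cases}
e_{f(s)}-e_{f(s^i)}&\text{if }i=j,\\
e_{f(s)}-e_{f(s^i)}-e_{f(s^j)}+e_{f(s^{ij})}&\text{if }i\ne j,
\end{cases}
\]
where $s^{ij}$ has both genes flipped. The corresponding alternating sum of values of $\ell$ equals $w_s\cdot L$ plus a constant. By \eqref{eq:free} it vanishes at both $\tau_1$ and $\tau_2$. The entries of $w_s$ sum to zero, so (S1) gives
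\begin{equation}\label{eq:reign}
w_s^TU\nu=0\quad\text{for all }s,\qquad\text{where }\nu=\int_{\tau_1}^{\tau_2}\beta\,d\tau.
\end{equation}

Let $d$ be the dimension of the span of the $w_s$. For every phenotype $a'$, the vector $w_{z_{a'}}$ has a positive entry at $a'$, by \eqref{eq:flip}. So the supports of a basis chosen among the $w_s$ cover $[k]$. Therefore
\begin{equation}\label{eq:dim}
k\le4d,\qquad\text{and }k\le2d\text{ if }i=j.
\end{equation}
By Lemma~\ref{lem:generic}(a), $|\supp\nu|\ge d+1\ge2$. Thus $B$ has a switch strictly inside every reign of $A$, and symmetrically.

\medskip\noindent{\bf Step 5: The species alternate, and $k=4$.}
If a reign of $A$ contained two switches of $B$, it would contain a reign of $B$, and hence a switch of $A$. So it contains exactly one. It follows that $|\supp\nu|=2$, that the reigning phenotype of $B$ changes at this switch, and that $d=1$. The two species never switch together, since each would then have to make its next switch before the other. So from some time on their switches strictly alternate, and each switch changes the reigning phenotype.

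Since $d=1$ and $k\ge3$, \eqref{eq:dim} gives $k\le4$, and $i\ne j$ for every choice made in Step 4. The genotypes $z_a^i\in\Omega(\tau_1)$ and $z_a^j\in\Omega(\tau_2)$ are leaders. So every leader has two neighbors in the cube that are leaders. The cube has no triangles. Hence $k=4$, and the four leaders form a square.

\medskip\noindent{\bf Step 6: The square.}
Only the two genes that span the square can be free, and the two ends of a reign have no free gene in common. So these genes flip in turn, and the reigning leader walks around the square. Number the phenotypes of each species in the order of its walk, so that the pair of reigning phenotypes passes through
\[
(1,1),\ (2,1),\ (2,2),\ (3,2),\ (3,3),\ (4,3).
\]
Let $t_1,\dots,t_4>0$ be the durations of the four middle stages. For $s$ on the square we have $w_s=\pm\epsilon$. Apply \eqref{eq:reign} to the reigns of phenotypes $2$ and $3$ of $A$, and its analogue to the reign of phenotype $2$ of $B$. In the notation of (G2),
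\[
t_1\mu_1+t_2\mu_2=0,\qquad t_3\mu_2+t_4\mu_3=0,\qquad t_2\mu'_2+t_3\mu'_3=0.
\]
The same gene is free at the switches $1\to2$ and $3\to4$ of $A$. By \eqref{eq:free}, $L_1=L_2$ at both, so
\[
t_1\omega_1+(t_2+t_3)\omega_2+t_4\omega_3=0.
\]
By (G2) these four equations force $t_1=\dots=t_4=0$, a contradiction.
\end{proof}

\subsection{From Skeletons to Permanence via Energy Dissipation}\label{sec:reduction}

We first isolate a compactness argument that serves in both continuous and discrete time. All phenotypes and genotypes that appear as indices in this subsection are essential. Given a state with positive coordinates and a scale $h$, put
\begin{equation}\label{eq:scale}
L_a=-\frac{\log P_a}{h},\qquad M_b=-\frac{\log Q_b}{h},\qquad \ell_s=-\frac{\log x_s}{h},\qquad \phi_s=\Big(\frac{x_s}{P_{f(s)}}\Big)^{1/h}\in(0,1].
\end{equation}
Then $\ell_s=L_{f(s)}-\log\phi_s$.

\begin{lem}\label{lem:compact}
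Let $h_j,W_j\to\infty$. For each $j$, take a measurable path of states with positive coordinates on $[0,W_j]$, and define \eqref{eq:scale} at scale $h_j$. Let $\lambda^j$ be uniformly bounded measurable functions. Assume the following, where the errors in (ii) and (iii) are uniform in $\tau$.
\begin{enumerate}
\item[(i)] $\frac12\le p\cdot L^j+q\cdot M^j\le7$, and $\int_0^{W_j}G\,d\tau\to0$.
\item[(ii)] $L^j_a(\tau)-L^j_a(0)=\int_0^\tau(\lambda^j-(UQ^j)_a)+o(1)$ and $M^j_b(\tau)-M^j_b(0)=\int_0^\tau((U^TP^j)_b-\lambda^j)+o(1)$.
\item[(iii)] $\phi^j_s(\tau)=\phi^j_s(0)+o(1)$.
\item[(iv)] For each $\tau\ge0$ and each recombinant $s$ of $s',s''$, there are $\tau_j,\tau'_j\to\tau$ with
\[
(1-1/h_j)\,\ell^j_s(\tau'_j)\le\ell^j_{s'}(\tau_j)+\ell^j_{s''}(\tau_j)+o(1).
\]
\end{enumerate}
If $B$ is sexual, assume (iii) and (iv) for $B$ as well. Then a skeleton exists.
\end{lem}

\begin{proof}
Pass to a subsequence along which $L^j(0),M^j(0),\phi^j(0)$ converge, and $P^j,Q^j,\lambda^j$ converge weak-$*$ on bounded intervals to $\alpha,\beta,\lambda$. By (i), $\alpha$ and $\beta$ are supported on the essential phenotypes. By (ii), $L^j$ and $M^j$ converge locally uniformly to Lipschitz functions $L$ and $M$ that satisfy the differential equations in (S1). Since $0\le P^j_aL^j_a\le1/h_j$, we get $\alpha_aL_a=0$ almost everywhere, and likewise $\beta_bM_b=0$. Property (S2) follows from (i).

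Define $c_s$ by $e^{-c_s}=\lim\phi^j_s(0)$. Each phenotype has a genotype with $\phi^j_s(0)\ge2^{-n/h_j}$, so $c$ has minimum $0$ on it. By (iii), $\ell^j_s(\tau_j)\to L_{f(s)}(\tau)+c_s$ in $[0,\infty]$ whenever $\tau_j\to\tau$. Now (iv) gives (S3).
\end{proof}

\begin{prop}\label{prop:halve}
Suppose no skeleton exists. Then there are $r_0,h_0>0$ with the following property. If $0<r\le r_0$, every solution of \eqref{eq:ode} with $H(0)=h\in[h_0,\infty)$ has $H(t)\le h/2$ at some time $t\le h/r$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of solutions with $r\to0$, $h\to\infty$, and $H>h/2$ throughout $[0,h/r]$. We suppress its index, and $C$ denotes constants that do not depend on it. After a small change of the initial states, all coordinates are positive, $H(0)<2h$, and $H>h/2$ still holds on $[0,h/r]$.

By \eqref{eq:Hdot}, we have $H\le4h$ on this interval, and the average of $D+G/r$ over it is at most $4$. Put $K_s=\phi_sR(x)_s/x_s$. Selection does not change frequencies within a phenotype. So, with $a=f(s)$,
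\begin{equation}\label{eq:phidot}
\dot\phi_s=\frac rh\Big(K_s-\phi_s\frac{\tilde P_a}{P_a}\Big).
\end{equation}
Since $0<\phi_s\le1$ and $\tilde P_a/P_a\le D/p_a$, the average of $K_s$ is at most $1+4/p_a$. Define $K_\sigma$ for $B$ in the same way. Then the nonnegative function
\[
\Psi=D+G/r+\sum_sK_s+\sum_\sigma K_\sigma
\]
has average at most $C$.

In the rescaled time $\tau=t/h$, the interval has length $1/r$. Cut it into equal windows whose length $W$ lies between $\frac12\min(h,r^{-1/2})$ and $\min(h,r^{-1/2})$. Then $W\to\infty$, $rW\to0$ and $W\le h$. One window, which we translate to $[0,W]$, satisfies
\[
\int_0^W\Psi\,d\tau\le CW.
\]

We check the hypotheses of Lemma~\ref{lem:compact} on this window, with $\lambda=P^TUQ$. We have $r\int_0^W(1+\Psi)\,d\tau\to0$. Together with $h/2<H\le4h$, this gives (i). It gives (ii) by \eqref{eq:logP}, and (iii) by \eqref{eq:phidot}. For (iv), note that $\int_0^WK_s\,d\tau\le Ch$. So $K_s\le Ch^2$ somewhere in $[\tau,\tau+1/h]$. At that point, \eqref{eq:rec} and $P_a\le1$ give
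\[
\rho\,x_s^{1/h-1}x_{s'}x_{s''}\le K_s\le Ch^2.
\]
Taking logarithms and dividing by $h$ yields (iv). So a skeleton exists, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Suppose no skeleton exists. This is the case for every generic $k\times k$ game with $k\ge3$ and a fully mixed equilibrium, and all surjections $f,g$. Then there are $r_0,h_0>0$ such that, for all $0<r\le r_0$, every solution of \eqref{eq:ode} with $H(0)<\infty$ satisfies
\[
H(t)\le3h_0\qquad\text{for all }t\ge2H(0)/r.
\]
In particular the system is permanent, with a lower bound on frequencies that does not depend on $r$.
\end{thm}

\begin{proof}
The second sentence is Theorem~\ref{thm:noskel}. Take $r_0,h_0$ from Proposition~\ref{prop:halve}. Repeated halving brings $H$ to $h_0$ or below within time $2H(0)/r$. Suppose $H(t_1)>h_0$ at some later time, and let $t_0<t_1$ be the last earlier time with $H=h_0$. The proposition gives $t_1-t_0\le h_0/r$. Since $\dot H\le2r$, we get $H(t_1)\le3h_0$.
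\end{proof}

If $f$ and $g$ are bijections, with $n=m\ge2$, the theorem bounds the frequency of every genotype from below. For general maps it bounds the entropy of each species from below.

\section{Discrete Generations and Finite Populations}\label{sec:discrete}

Fix any selection strength $\eta>0$. In one generation, selection applies a multiplicative weights update,
\[
\hat x_s=x_s\,e^{\eta(UQ)_{f(s)}}/Z_A,\qquad \hat y_\sigma=y_\sigma\,e^{-\eta(U^TP)_{g(\sigma)}}/Z_B,
\]
where $Z_A,Z_B$ normalize. Then a fraction $r\le1/2$ of each species reproduces sexually:
\[
x^+=(1-r)\hat x+rR(\hat x),\qquad y^+=(1-r)\hat y+rR(\hat y).
\]
Call this map $\Phi_r$. Scaling $U$ affects neither genericity nor the existence of skeletons, so in the proofs we take $\eta=1$.

For a state of finite energy, let $\hat r=-\log(1-r)\le2r$, and for essential $a,b$ put
\[
\xi_a=\log\frac{P^+_a}{(1-r)\hat P_a}\ge0,\qquad \zeta_b=\log\frac{Q^+_b}{(1-r)\hat Q_b}\ge0,\qquad \Xi=p\cdot\xi+q\cdot\zeta.
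\]
For every state put $\Gamma=\log Z_A+\log Z_B$. Jensen's inequality gives $\Gamma\ge0$, and clearly $\Gamma\le2\|U\|$. We have
\begin{equation}\label{eq:steps}
\begin{aligned}
\log P^+_a-\log P_a&=(UQ)_a-\log Z_A-\hat r+\xi_a,\\
\log Q^+_b-\log Q_b&=\log Z_A-(U^TP)_b-\Gamma-\hat r+\zeta_b,\\
H^+-H&=\Gamma+2\hat r-G-\Xi.
\end{aligned}
\end{equation}
The term $\Gamma$ is what drives asexual populations to the boundary \cite{BP18}. It is small on average, a phenomenon related to the vanishing regret found in \cite{BP19}. The proof uses a standard idea from permanence theory \cite{Schreiber}: under an ergodic measure, the types that are present have zero mean growth rate.

\begin{lem}\label{lem:gamma}
For every $\varepsilon>0$ there are $r_\varepsilon>0$ and $T_\varepsilon$ such that $\sum_{t<T}\Gamma(t)\le\varepsilon T$ on every orbit of $\Phi_r$, whenever $r\le r_\varepsilon$ and $T\ge T_\varepsilon$.
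\end{lem}

\begin{proof}
Otherwise take violating orbit segments with $r\to0$ and $T\to\infty$. The state space is compact and $\Phi_r\to\Phi_0$ uniformly. So a limit of their empirical measures is $\Phi_0$-invariant, and it gives $\Gamma$ mean at least $\varepsilon$. Some ergodic component does the same. Let bars denote its means.

By the theorems of Birkhoff and Poincar\'e, some recurrent point has time averages of $P,Q,\log Z_A,\log Z_B$ equal to these means. Let $a$ be a phenotype present at this point. Along a sequence of return times, $T^{-1}\log(P_a(T)/P_a(0))\to0$, so $(U\bar Q)_a=\overline{\log Z_A}$. Absent phenotypes stay absent under $\Phi_0$. Hence $\overline{\log Z_A}=\bar P^TU\bar Q$. In the same way $\overline{\log Z_B}=-\bar P^TU\bar Q$. So $\bar\Gamma=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:discrete}
Suppose no skeleton exists, and let $\eta>0$. There is $r_0>0$ such that $\Phi_r$ is permanent for all $0<r\le r_0$. More precisely, for each such $r$ there are $C$ and $h_1$ with $H(t)\le h_1$ for all $t\ge2CH(0)$, on every orbit of finite energy.
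\end{thm}

\begin{proof}
We claim that for each small enough $r>0$ there are $C$ and $h_0$ such that every orbit with $H(0)=h\in[h_0,\infty)$ has $H(t)\le h/2$ for some $t\le Ch$.

Suppose not. For each $j\ge2$, choose $r\le\min(1/j,r_{1/j})$ for which no such constants exist. Then there are $h\ge T_{1/j}+j+j\log(1/r)$ and an orbit with $H(0)=h$ and $H(t)>h/2$ for all $t\le T=\lfloor jh\rfloor$. As before, we perturb it so that all coordinates are positive and $H(0)<2h$. By Lemma~\ref{lem:gamma}, $\sum_{t<T}(\Gamma+2\hat r)\le5h$. By \eqref{eq:steps}, $H\le7h$ up to time $T$, and $\sum_{t<T}(G+\Xi)\le7h$.

For an essential genotype $s$ with phenotype $a$, we have $x^+_s/P^+_a\ge e^{-\xi_a}x_s/P_a$. Hence $\phi^+_s\ge\phi_s-\xi_a/h$. Since $\phi_s\in(0,1]$, its total variation up to time $T$ is at most $1+14/p_a$. The same reasoning applies to $B$. So the quantity
\[
\Psi=\Gamma+\hat r+G+\Xi+h\sum_s|\phi^+_s-\phi_s|+h\sum_\sigma|\phi^+_\sigma-\phi_\sigma|,
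\]
with sums over essential genotypes, adds up to $O(h)$ over the first $T$ generations. These generations contain $\lfloor\sqrt j\rfloor$ disjoint blocks of length $\lfloor h\sqrt j\rfloor$. On one block, $\sum\Psi=o(h)$ as $j\to\infty$.

Regard this block as a step function of $\tau=t/h$, and take $\lambda=\log Z_A$. Hypotheses (i)--(iii) of Lemma~\ref{lem:compact} follow from the bounds on $H$, from $\sum\Psi=o(h)$, and from \eqref{eq:steps}. If $s$ is a recombinant of $s',s''$, then \eqref{eq:rec} gives
\[
x_s(t+1)\ge r\rho\,e^{-4\|U\|}\,x_{s'}(t)\,x_{s''}(t).
\]
Since $h^{-1}\log(1/r)\le1/j$, this is (iv). So a skeleton exists, and this contradiction proves the claim.

Repeated halving now brings $H$ below $h_0$ within $2CH(0)$ generations. One generation raises $H$ by at most $C_1=2\|U\|+2$. So every later excursion above $h_0$ starts at height at most $h_0+C_1$, and lasts at most $2C(h_0+C_1)$ generations. We may take $h_1=(h_0+C_1)(1+2CC_1)$.
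\end{proof}

A \emph{$\gamma$-pseudo-orbit} is a finite or infinite sequence of states $z(t)$ with $\|z(t+1)-\Phi_r(z(t))\|_\infty\le\gamma$. The errors may be chosen by an adversary. They cover, for instance, small departures from zero-sum payoffs and small fluctuations of the environment. In the \emph{Wright--Fisher process}, $z(t+1)$ consists of the empirical distributions of $N$ independent draws from each component of $\Phi_r(z(t))$.

\begin{thm}\label{thm:finite}
\begin{enumerate}
\item[(a)] In the setting of Theorem~\ref{thm:discrete}, fix $0<r\le r_0$ and $h<\infty$. There are $\gamma,\delta>0$ such that every essential phenotype has frequency at least $\delta$ along every $\gamma$-pseudo-orbit with $H(0)\le h$. In the Wright--Fisher process with $H(0)\le h$, this bound holds for $T$ generations with probability at least $1-2(2^n+2^m)\,Te^{-2\gamma^2N}$.
\item[(b)] Let $r=0$. For every $U$, every $\eta>0$ and every initial state, the Wright--Fisher process leaves one phenotype in each species after $O(N^2\log N)$ generations in expectation.
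\end{enumerate}
\end{thm}

\begin{proof}
(a) We may assume $h\ge h_1+1$. Let $T_0=\lceil2Ch\rceil$. A true orbit that starts in $\{H\le h\}$ has $H\le h_1$ at time $T_0$, and $H\le h+C_1T_0$ until then. Both $\Phi_r$ and $e^{-H}$ are uniformly continuous on the state space. So, for small $\gamma$, a pseudo-orbit that starts in $\{H\le h\}$ is back in this set at time $T_0$, and has $H\le h+C_1T_0+1$ until then. Iterating proves the first statement. The second follows from Hoeffding's inequality and a union bound over genotypes and generations.

(b) Let $I,J$ be the sets of phenotypes present, and suppose, say, that $|I|\ge2$. Let $(\alpha,\beta)$ be an equilibrium of the submatrix of $-U$ on $I\times J$, and put
\[
\Pi=\prod_{a}P_a^{\alpha_a/2}\prod_{b}Q_b^{\beta_b/2}.
\]
Selection multiplies $\Pi^2$ by $\exp(\alpha^TUQ-P^TU\beta-\Gamma)\le1$. As long as all of $I$ is present, every $\hat P_a$ is at most $1-\theta/N$, where $\theta=e^{-2\|U\|}$. If $NX$ is binomial with parameters $N$ and $\pi>0$, then
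\[
\E\sqrt{X/\pi}=1-\tfrac12\E\big(\sqrt{X/\pi}-1\big)^2\le1-\frac{\E(X-\pi)^2}{8\pi}=1-\frac{1-\pi}{8N}.
\]
Apply H\"older's inequality within each species, and use the independence of the two samples. As long as no phenotype has been lost, this gives $\E[\Pi^+\mid z]\le(1-\theta/(8N^2))\,\Pi$, and also $\Pi\ge1/N$. So the probability of no loss in $t$ generations is at most $Ne^{-\theta t/(8N^2)}$. The next loss therefore takes expected time $O(N^2\log N)$, and there are fewer than $k+k'$ losses.
\end{proof}

\section{Time Averages, Random Games, and the Limits of Permanence}\label{sec:further}

The cycles of \cite{PS} solve the game on average. The usual regret argument shows that this property survives up to an error of order $r$.

\begin{prop}\label{prop:avg}
Let $U$ be generic with a fully mixed equilibrium, and consider a solution of \eqref{eq:ode} with $H(0)<\infty$. Let $\bar P,\bar Q,\bar u$ be the averages of $P,Q,P^TUQ$ over $[0,T]$. As $T\to\infty$,
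\[
|\bar u-v|\le r+o(1),\qquad \|\bar P-p\|_\infty+\|\bar Q-q\|_\infty\le Cr+o(1),
\]
where $C$ depends only on $U$.
\end{prop}

\begin{proof}
Integrating \eqref{eq:logP} and using $P_a\le1$ gives $(U\bar Q)_a\le\bar u+r+o(1)$. Likewise $(U^T\bar P)_b\ge\bar u-r-o(1)$. Averaging these with weights $p$ and $q$ proves the first bound. The entries of $U(\bar Q-q)$ are then at most $2r+o(1)$, and their $p$-average is zero. So they are $O(r)+o(1)$ in absolute value. By (G1), $U$ is invertible, which gives the bound for $\bar Q$. The bound for $\bar P$ is symmetric.
\end{proof}

Theorems~\ref{thm:main}, \ref{thm:discrete} and~\ref{thm:finite}(a) need only the absence of skeletons. This can hold when the equilibrium is not fully mixed, and for large random games it almost always does.

\begin{thm}\label{thm:random}
Let $n\le m\le2^{n/10}$, let $f,g$ be bijections, and let $U$ have independent standard Gaussian entries. Species $B$ may be sexual or asexual. With probability tending to $1$ as $n\to\infty$, no skeleton exists, and both alleles of every gene of both species occur in essential genotypes. On this event Theorems~\ref{thm:main}, \ref{thm:discrete} and~\ref{thm:finite}(a) apply, and they bound every allele frequency from below.
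\end{thm}

The proof is in Appendix~\ref{app:random}. Finally, Theorem 1 needs each of its conditions on the rate of sex, the number of phenotypes, and genericity. The proof is in Appendix~\ref{app:sharp}.

\begin{prop}\label{prop:sharp}
Consider $k\times k$ games with $k\ge2$ and a fully mixed equilibrium. In continuous time, permanence fails in each of the following cases:
\begin{enumerate}
\item[(a)] $r=0$, for all $U,f,g$;
\item[(b)] $k=2$, for all $U,f,g,r$;
\item[(c)] the product model of \cite{PS}, extended to $k$ phenotypes, for all $U,f,g$;
\item[(d)] the nongeneric $4\times4$ identity matrix, with $n=m=2$ and $f=g$, for all $r$;
\item[(e)] an open set of $3\times3$ games, with suitable $f,g$, free recombination and $r=3$.
\end{enumerate}
\end{prop}

\section{Discussion}\label{sec:discussion}

Zero-sum competition balances the gains and losses of the phenotypes, but it does not limit the size of their swings. Recombination limits the swings, because it rebuilds rare genotypes from common parts. With two phenotypes, a cycle can run on a single gene in each species, where recombination does nothing. With three or more, a generic fully mixed game leaves no such escape. In this sense the thesis of Ehrlich and Raven holds without Boolean phenotypes, weak selection, continuous time or infinite populations.

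Several questions remain. Our constants come from compactness, so we have no explicit bounds on $r_0$ or $\delta$. We do not know whether one sexual species suffices in Theorem 1, as it does for random games. Nor have we classified the games with inessential phenotypes, or treated genes with more than two alleles. Permanence also leaves open whether orbits settle down or keep oscillating. Finally, the rate of sex is a parameter here. It would be interesting to know whether a gene that controls this rate evolves into the range where diversity is protected.

\appendix

\section{Proof of Lemma \ref{lem:generic}}\label{app:generic}

Genericity asks finitely many polynomials in $U$ to be nonzero, so we check that none of them vanishes identically. In (G1), the matrix with rows $w_i^T$ has a right inverse. Using it as the $d$ chosen columns of $U$ makes the minor equal to $1$. In (G2), choose the first three columns so that $(\mu_1,\mu_2,\mu_3)=(1,0,1)$ and $(\omega_1,\omega_2,\omega_3)=(0,1,0)$. Then choose the fourth so that $(\mu'_2,\mu'_3)=(1,0)$. The resulting matrix is nonsingular.

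(a) If $|\supp\nu|=d'\le d$, then $d'$ of the vectors and the columns in $\supp\nu$ give a vanishing minor, contrary to (G1).

(b) The differences of unit vectors indexed by $I$ span a space of dimension $|I|-1$. By (a) and its transpose,
\[
|I|\le|\supp\beta|\le|J|\le|\supp\alpha|\le|I|,
\]
so equality holds throughout. Suppose $(U\beta)_a=(U\beta)_{a'}$, where $a\ne a'$ are not both in $I$. Then $e_a-e_{a'}$ is independent of those differences. So (a) gives $|\supp\beta|>|I|$, a contradiction.

(c) An equilibrium of a submatrix of $U$ or $-U$ satisfies the hypotheses of (b), with $I,J$ its supports. Suppose two equilibria have the same supports and $\beta\ne\beta'$. Then some nonzero linear combination $\nu$ of $\beta$ and $\beta'$ has support smaller than $J$, while $U\nu$ is constant on $I$. This contradicts (a). The same argument applies to $\alpha$. So the set of equilibria is finite. It is also nonempty and convex, and hence is a single point. \qed

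\section{Proof of Theorem \ref{thm:random}}\label{app:random}

Identify phenotypes with genotypes, so that $k=2^n$ and $k'=2^m$. Almost surely $U$ is generic. Let $\kappa=|E_A|=|E_B|$. Call a pair $\{s,s^i\}\subseteq E_A$ an \emph{$i$-edge}, and let $\bar s$ be $s$ with all genes flipped. We show that three properties hold with probability $1-o(1)$.
\begin{itemize}
\item[(P1)] For every gene $i$, the set $E_A$ contains at least $n$ of the quadruples $\{s,s^i,\bar s,\bar s^i\}$.
\item[(P2)] For every gene $i$ and every $b\in E_B$, the differences $U_{s^ib}-U_{sb}$, taken over the $i$-edges with $s_i=0$, take both signs.
\item[(P3)] Both alleles of every gene occur in $E_A$, and likewise in $E_B$.
\end{itemize}

\paragraph{The support is large.} Stronger bounds are known for square games \cite{Jonasson}, but a crude one suffices. Wendel's theorem \cite{Wendel} states that $k$ independent standard Gaussian vectors in $\Real^d$ lie in a common half-space through the origin with probability $2^{1-k}\sum_{j<d}\binom{k-1}{j}$. This is at most $2^{1-k}k^d$.

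Put $d=\lfloor k/(4(n+m))\rfloor$. If $\kappa\le d$ and $v\le0$, then $Uq\le0$. So the rows of $U$, restricted to some $d$ columns, lie in a half-space. A union bound shows that this has probability at most $2^{1-k}(kk')^d\le2^{1-3k/4}$. The case $v\ge0$ is symmetric and obeys the same bound, because $k'\ge k$. So with probability $1-o(1)$,
\[
\kappa/k\ge\frac1{4(n+m)}\ge2^{-n/10}/8.
\]
Condition on such a value of $\kappa$. By symmetry, each of $E_A$ and $E_B$ is then a uniformly random set of size $\kappa$.

\paragraph{The three properties.} For fixed $i$, the $k/4$ quadruples partition the cube. The number contained in $E_A$ has mean at least $c\,2^{0.6n}$ for an absolute constant $c>0$. The events that two given quadruples are contained in $E_A$ are negatively correlated, so the variance is at most the mean. Chebyshev's inequality and a union bound over $i$ give (P1).

Now condition on $E_A$ and $E_B$, with (P1) satisfied. Exchanging the two rows of an $i$-edge preserves the conditional law of $U$. So for fixed $i$ and $b$, the signs in (P2) are independent and uniform. There are at least $2n$ of them, and they all agree with probability at most $2^{1-2n}$. There are at most $n2^n$ pairs $(i,b)$, which gives (P2).

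For $E_A$, property (P3) follows from (P1). For $E_B$ it fails with probability at most $2m2^{-\kappa}=o(1)$.

\paragraph{There is no skeleton.} Assume (P1) and (P2), and suppose a skeleton exists. Since $f$ is injective, $\ell_s=L_s$ on $E_A$. If $I(\tau)$ contains two genotypes that differ at gene $i$, then (S3) gives, as in \eqref{eq:free},
\begin{equation}\label{eq:edges}
L_s(\tau)=L_{s^i}(\tau)\qquad\text{for every $i$-edge }\{s,s^i\}.
\end{equation}

Suppose a piece has $|I|\ge2$. Then \eqref{eq:edges} holds on it for some $i$. Differentiating and applying Lemma~\ref{lem:generic}(b) shows that all $i$-edges lie in $I$. By (P1), $I$ contains a pair $s,\bar s$. Every genotype is a recombinant of this pair, so $I=E_A$, contrary to Lemma~\ref{lem:pieces}(b). Hence $|I|=|J|=1$ on every piece.

By Lemma~\ref{lem:pieces}(c), some piece with $I=\{a\}$ and $J=\{b\}$ is followed, at a time $\tau_0$, by a piece with $I=\{a'\}$ and $a'\ne a$. Choose a gene $i$ with $a_i\ne a'_i$. Write each $i$-edge as $\{s,s^i\}$ with $s_i=a_i$. Then $s$ is a recombinant of $s^i$ and $a$, so $L_{s^i}-L_s\ge0$ on the first piece. By \eqref{eq:edges}, this difference vanishes at $\tau_0$. Its slope on the first piece, which is $U_{sb}-U_{s^ib}$, is therefore at most $0$ for every $i$-edge. This contradicts (P2). Only the inequality (S3) for species $A$ was used. \qed

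\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

Since the equilibrium is fully mixed, $G=0$. In cases (a), (b) and (d) we give an invariant set on which $H$ is conserved and takes arbitrarily large finite values.

(a) By \eqref{eq:Hdot}, $H$ is conserved everywhere.

(b) Choose an edge of the cube on which $f$ is not constant, and one on which $g$ is not constant. The states supported on these two edges form an invariant set. On it $R$ is the identity, so $D=2$ and $\dot H=0$.

(c) This is the classical volume argument \cite{HS}. Choose minimal subcubes on which $f$ and $g$ are surjective. The product states supported on them form an invariant cube of positive dimension. By minimality, all phenotypes are present exactly in its interior. There, use the log-odds of the genes as coordinates. The velocity of each coordinate is the difference between the expected payoffs of two alleles, and does not depend on that coordinate. So the flow preserves Lebesgue measure.

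Permanence would give a compact set $K$ in which every orbit eventually stays. The set of points whose orbits lie in $K$ from time $T$ on has volume at most that of $K$. As $T\to\infty$, these sets increase to the whole Euclidean space, which is impossible.

(d) Consider the product states in which the second gene of each species is uniformly distributed. In such a state fitness depends only on the first gene, and $R$ is the identity. So these states form an invariant set on which $\dot H=0$.

(e) Let $n=m=2$ and $f(s)=g(s)=1+s_1+s_2$, and take
\[
U=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\]
Linearize at the state where both species consist of genotype $00$. This gives
\[
\dot x_{11}=(1-r/2)\,x_{11},\qquad \dot x_{01}=-x_{01}+(r/2)\,x_{11},\qquad \dot x_{10}=-x_{10}+(r/2)\,x_{11},
\]
and the same equations for $y$. For $r=3$ all eigenvalues are negative, so this monoculture attracts an open set of states. Its stability, and the fact that the equilibrium is fully mixed, persist under small changes of $U$. \qed

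\end{document}
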